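\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\state}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof that Randomized Greedy Edge Coloring Succeeds\\ for Dense and Randomly-Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The randomized greedy algorithm for online edge coloring gives each arriving edge a uniformly random legal color. Dudeja, Goswami and Saks proved that $(1+\epsilon)\Delta$ colors suffice for it in two settings: when the edges arrive in random order and $\Delta$ is at least a large multiple of $\log n$, and when $n=O(\Delta)$ and the edges are chosen by an adaptive adversary. We give one short proof of both theorems, with the same exponentially small failure probabilities.

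We view the free colors at a vertex as a vector and split this vector into a martingale and a drift. Azuma's inequality shows that the martingales of different vertices are nearly orthogonal, and elementary linear algebra then shows that the drifts are small. The proof also extends the adaptive result to $\Delta\ge Ln/\log n$ for a constant $L=L(\epsilon)$.
\end{abstract}

\section{Introduction}

An edge coloring of a graph assigns different colors to edges that share a vertex. A simple graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and $\Delta+1$ are enough by Vizing's theorem. In the online problem the edges appear one by one, and each must receive its final color when it appears. Bar-Noy, Motwani and Naor \cite{BMN92} showed that the trivial bound of $2\Delta-1$ colors cannot be improved when $\Delta$ is small compared to the number $n$ of vertices. For $\Delta=\omega(\log n)$ they proposed the \emph{randomized greedy algorithm} $\A$, which fixes a palette and picks uniformly among the colors that are legal for the arriving edge. They conjectured that a palette of size $(1+o(1))\Delta$ suffices.

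Dudeja, Goswami and Saks \cite{DGS25} confirmed the conjecture in two settings.

\medskip\noindent\textbf{Random order case} (informal version of Theorem~\ref{thm:random}). Fix $\epsilon>0$. If $\Delta=\omega(\log n)$ and the edges of a simple graph arrive in uniformly random order, then with high probability $\A$ colors them all from a palette of size $\lceil(1+\epsilon)\Delta\rceil$.

\medskip\noindent\textbf{Dense case} (informal version of Theorem~\ref{thm:dense}). If $n=O(\Delta)$, the same conclusion holds even when an adversary chooses each edge after seeing the colors of all earlier ones.

\medskip
This paper gives a simpler proof of both results. The only concentration bound it uses is Azuma's inequality, applied once, and it relies on no lemma from \cite{DGS25}.

\paragraph{Related Work on Edge Coloring.}
Other online algorithms are known to use $(1+o(1))\Delta$ colors when $\Delta=\omega(\log n)$. This was shown for random order in \cite{BGW21}, for an oblivious adversary in \cite{BSVW24}, and deterministically in \cite{BSVW25}. These algorithms differ from $\A$, and their guarantees do not transfer to it. Guo, Patton and Warnke \cite{GPW20} analyzed $\A$ itself by the differential equation method, for at least $n^{1+\Omega(1)}$ edges sampled independently from a nearly regular hypergraph with small codegrees. We know of no earlier proof of the two results above other than that of Dudeja, Goswami and Saks.

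\subsection{Our Approach}

Let $f(v)$ be the indicator vector of the colors still free at $v$, scaled to have average $1$. If the free sets of $u$ and $v$ were independent and uniformly random, we would expect $\ip{f(u)}{f(v)}\approx1$, where the inner product is an average over colors. To color the edge $uv$ we only need this inner product to be positive. Write the Doob decomposition
\[
f(v)=\one+X(v)+D(v),
\]
where $X(v)$ is a martingale and $D(v)$ is the accumulated drift. The proof rests on three observations.

First, $X(u)$ and $X(v)$ are nearly orthogonal whenever $u\neq v$. In a simple graph they move together in at most one step, so apart from that step their inner product is a martingale with $O(\Delta)$ increments of size $O(1/\Delta)$.

Second, an edge $vw$ contributes to $D(v)$ a small multiple of an orthogonal projection of $X(w)+D(w)$. The subspace we project onto depends on the free set of $v$, so it can only shrink with time.

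Third, an average of many bounded, nearly orthogonal vectors is short, and it stays short if the vectors are first projected onto nested subspaces. So the terms $X(w)$ nearly cancel, and $\|D(v)\|$ is at most a tiny quantity plus a constant times the average of the neighbors' earlier values $\|D(w)\|$. Density or random order is needed only to solve this recurrence.

\paragraph{Comparison to Prior Work.}
The analysis in \cite{DGS25} compares each free set with every subset $S$ of the palette. A union bound over all $S$ requires a new concentration inequality for several martingales at once, and leaves a few exceptional vertices for each $S$. Since the relevant set $S$ changes with time, the free sets are frozen during phases. This leads to an auxiliary algorithm, whose collisions must be counted, and a last coupon-collector argument shows that no edge runs out of colors. None of these steps is needed here. Pairwise orthogonality replaces the union bound over subsets, Lemma~\ref{lem:nested} handles the changing free sets, and the bound on the number of legal colors follows by expanding one inner product.

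We do keep several ideas from \cite{DGS25}: the aim of showing that free sets look independent, the separation of martingale error from error inherited from neighbors, and the recurrence for the inherited error. Section~\ref{sec:order} treats their recurrence with the phases removed. Like them, we solve it by taking two edges at a time in the dense case and by cutting time into intervals in the random case. Their Section~7.3 already suggests that collisions are avoidable in the dense case and that one may assume that no edge has failed so far. Applying Azuma's inequality to a sum over colors attached to a pair of vertices is also central to \cite{BSVW25}, where the algorithm is designed to make that sum a supermartingale. Stopping a process when a desired estimate first fails is standard in the differential equation method \cite{Wor95}.

\paragraph{Paper Outline.}
Section~\ref{sec:prelim} states the results formally. Section~\ref{sec:order} solves the recurrence, and Section~\ref{sec:mart} recalls Azuma's inequality. Section~\ref{sec:well} proves near orthogonality. Section~\ref{sec:main} bounds the drift and deduces the theorems. Section~\ref{sec:further} discusses the range of parameters.

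\section{Preliminaries}\label{sec:prelim}

\subsection{Online Coloring}

We use the game $\Phi(n,\Delta,\epsilon)$ of \cite{DGS25}, where $n\ge2$ and $\Delta\ge1$ are integers and $\epsilon\in(0,1)$. There are $n$ vertices, a palette $\Gamma$ of $k=\lceil(1+\epsilon)\Delta\rceil\le2\Delta$ colors, and $m=\lfloor n\Delta/2\rfloor$ steps. At step $t$, Builder presents an edge $e_t$, keeping the graph simple and all degrees at most $\Delta$. Builder may instead pass, in which case $e_t$ is a \emph{null edge} with no endpoints.

Let $F_t(v)$ be the set of colors that appear on no edge at $v$ after step $t$. Given $e_t=vw$, algorithm $\A$ colors it with a uniformly random element of $F_{t-1}(v)\cap F_{t-1}(w)$. It \emph{wins} if this set is nonempty for every non-null edge. Builder is \emph{adaptive} if $e_t$ may depend on the colors chosen earlier. A graph $G$ and an injection $\sigma:E(G)\to[m]$ define an \emph{oblivious} strategy, which presents each edge $e$ at step $\sigma(e)$ and passes at the other steps. Logarithms are natural.

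\begin{theorem}[random order case]\label{thm:random}
For every $\epsilon\in(0,1)$ there are $N,\gamma_1,\gamma_2>0$ with the following property. Let $G$ be a simple graph with $n$ vertices and maximum degree $\Delta>N\log n$. For all but at most a $2^{-\gamma_1\Delta}$ fraction of the injections $\sigma:E(G)\to[m]$, algorithm $\A$ wins $\Phi(n,\Delta,\epsilon)$ against $(G,\sigma)$ with probability at least $1-2^{-\gamma_2\Delta}$.
\end{theorem}

\begin{theorem}[dense case]\label{thm:dense}
For every $\epsilon\in(0,1)$ and $M>1$ there is $\gamma>0$ with the following property. If $n\le M\Delta$ and $\Delta$ is sufficiently large (in particular, if $n\le M\Delta$ and $n$ is sufficiently large), then $\A$ wins $\Phi(n,\Delta,\epsilon)$ against every adaptive Builder with probability at least $1-2^{-\gamma\Delta}$.
\end{theorem}

\subsection{Notation}

Let $\state_t$ be the history through step $t$, together with Builder's choice of $e_{t+1}$. Put $T_t(v)=\{i\le t:v\in e_i\}$, so that $|T_t(v)|\le\Delta$. For $i\in T_t(v)$, let $e_i-v$ be the other endpoint of $e_i$.

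For $g,h\in\mathbb{R}^\Gamma$ we write
\[
\ip gh=\frac1k\sum_{c\in\Gamma}g(c)h(c),\qquad \|g\|=\ip gg^{1/2},\qquad \|g\|_1=\frac1k\sum_{c\in\Gamma}|g(c)|.
\]
Thus $\|g\|\le\|g\|_\infty$ and $|\ip gh|\le\|g\|_1\|h\|_\infty$. The indicator of $A\subseteq\Gamma$ is $\one_A$, and $\one=\one_\Gamma$. For nonempty $A$, define
\[
\Pi_Ag=\one_A\cdot\Big(g-\frac1{|A|}\sum_{c\in A}g(c)\Big).
\]
This is the orthogonal projection onto the space of vectors that vanish outside $A$ and sum to zero. It depends only on the restriction of $g$ to $A$, and $\Pi_A\one=0$. If $A'\subseteq A$, the corresponding spaces are nested, so $\Pi_A\Pi_{A'}=\Pi_{A'}$.

\subsection{Technical parameters}

Throughout, $K=8/\epsilon^2>8$. A parameter $R\ge1$ will measure how much the arrival order can amplify errors. It determines
\[
\alpha=(K^6R)^{-4}\qquad\text{and}\qquad C=K^8/\alpha^2=(K^7R)^8 .
\]

\section{Properties of the arrival order}\label{sec:order}

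\begin{definition}[Controlled error]
Given an edge sequence $e_1,\dots,e_m$, define for $0\le t\le m$
\begin{equation}\label{eq:rho}
\rho_t(v)=1+\frac K\Delta\sum_{i\in T_t(v)}\rho_{i-1}(e_i-v).
\end{equation}
The sequence is \emph{$R$-controlled} if $\rho_t(v)\le R$ for all $t$ and $v$.
\end{definition}

This property does not involve the colors. We verify it in each of our two settings.

\begin{proposition}[Dense case]\label{prop:dense}
Every edge sequence in $\Phi(n,\Delta,\epsilon)$ is $(1+K)e^{K^2n/\Delta}$-controlled.
\end{proposition}

\begin{proof}
Let $\rho^*_t=\max_v\rho_t(v)$. Substituting \eqref{eq:rho} into itself gives
\[
\rho_t(v)\le1+K+\frac{K^2}{\Delta^2}\sum_{i\in T_t(v)}\ \sum_{j\in T_{i-1}(e_i-v)}\rho^*_{j-1}.
\]
Each $j$ occurs for at most two values of $i$, since $e_i$ must join $v$ to an endpoint of $e_j$ and the graph is simple. So $\rho_t^*\le1+K+\beta\sum_{j=0}^{t-1}\rho^*_j$, where $\beta=2K^2/\Delta^2$. By induction $\rho^*_t\le(1+K)(1+\beta)^t$, and $\beta t\le\beta m\le K^2n/\Delta$.
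\end{proof}

\begin{proposition}[Random order case]\label{prop:random}
Let $b=\lceil22K\rceil$, suppose $m\ge b$, and let $G$ have maximum degree $\Delta$. For uniformly random $\sigma$, the edge sequence of $(G,\sigma)$ is $2^b$-controlled with probability at least $1-nb\,2^{-\Delta/(2K)}$.
\end{proposition}

\begin{proof}
Split $[m]$ into consecutive intervals $I_1,\dots,I_b$ of length at most $2m/b$, and let $r=\lceil\Delta/(2K)\rceil$. The probability that a given interval receives at least $r$ of the edges at a given vertex is at most
\[
\binom\Delta r\Big(\frac2b\Big)^r\le\Big(\frac{2e\Delta}{rb}\Big)^r\le\Big(\frac{4eK}{b}\Big)^r\le2^{-r}.
\]
So, with the stated probability, every vertex has at most $\Delta/(2K)$ edges in each interval. Assume this, and let $R_h$ be the maximum of $\rho_t(v)$ over all $v$ and all $t\le\max I_h$. Then \eqref{eq:rho} gives $R_h\le1+\frac12(R_1+\dots+R_h)$, that is, $R_h\le2+R_1+\dots+R_{h-1}$. By induction $R_h\le2^h$.
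\end{proof}

\section{Background on martingales}\label{sec:mart}

We need Azuma's inequality for a martingale that moves in few steps, where the adversary decides which steps these are.

\begin{lemma}[Azuma--Hoeffding]\label{lem:azuma}
Let $Y_i$ be determined by $\state_i$, with $\E[Y_i\mid\state_{i-1}]=0$, and let $\xi_i\in\{0,1\}$ be determined by $\state_{i-1}$. Suppose that always $|Y_i|\le a\xi_i$ and $\sum_i\xi_i\le d$. Then for $\lambda>0$,
\[
\Pr\Big[\Big|\sum_iY_i\Big|\ge\lambda\Big]\le2\exp\Big(-\frac{\lambda^2}{2da^2}\Big).
\]
\end{lemma}

\begin{proof}
For real $\theta$, convexity gives $\E[e^{\theta Y_i}\mid\state_{i-1}]\le\cosh(\theta a\xi_i)\le e^{\theta^2a^2\xi_i/2}$. Hence
$\E\exp(\theta\sum_iY_i-\frac12\theta^2a^2\sum_i\xi_i)\le1$, and so $\E\exp(\theta\sum_iY_i)\le e^{\theta^2a^2d/2}$. Apply Markov's inequality with $\theta=\pm\lambda/(da^2)$.
\end{proof}

\section{Well-Behaved Colorings}\label{sec:well}

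Every free set has size at least $k-\Delta\ge\epsilon\Delta$. The vector
\[
f_t(v)=\frac{k}{|F_t(v)|}\,\one_{F_t(v)}
\]
therefore has entries in $[0,2/\epsilon]\subseteq[0,K/4]$. It also satisfies $\ip{f_t(v)}{\one}=1$ and $f_0(v)=\one$. Call two distinct vertices $u,v$ a \emph{good pair at time $t$} if $\ip{f_t(u)}{f_t(v)}\ge\frac12$, or equivalently
\begin{equation}\label{eq:good}
|F_t(u)\cap F_t(v)|\ge\frac{|F_t(u)|\,|F_t(v)|}{2k}.
\end{equation}
A good pair has at least $\epsilon^2\Delta/4$ common free colors.

Fix a strategy for Builder. From here through Corollary~\ref{cor:good} we work in the \emph{stopped game}: the first time Builder proposes an edge $e_t$ whose endpoints are not a good pair at time $t-1$, we replace that edge and all later ones by null edges. This is again a strategy for Builder, and against it $\A$ colors every non-null edge. We also assume that $\Delta\ge C$, which implies
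\begin{equation}\label{eq:large}
\alpha\Delta\ge K^4 .
\end{equation}

\subsection{The drift and the martingale}

Define
\[
D_t(v)=\sum_{i\le t}\E\big[f_i(v)-f_{i-1}(v)\mid\state_{i-1}\big],\qquad X_t(v)=f_t(v)-\one-D_t(v).
\]
Then $(X_t(v))_t$ is a vector-valued martingale with $X_0(v)=0$, and it moves only at steps whose edge contains $v$.

\begin{proposition}\label{prop:step}
For all $v$ and $t$ the following hold.
\begin{enumerate}
\item[(a)] If $e_t=vw$ and $A=F_{t-1}(v)$, then $D_t(v)-D_{t-1}(v)=-\omega\,\Pi_Af_{t-1}(w)$ for some number $\omega\in[0,K/\Delta]$.
\item[(b)] $\|X_t(v)\|_\infty\le K^2$ and $\|X_t(v)-X_{t-1}(v)\|_1\le K/\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $B=F_{t-1}(w)$, and note that $|A|-1=|F_t(v)|\ge\epsilon\Delta$. If $e_t$ receives color $c$, then
\begin{equation}\label{eq:step}
f_t(v)-f_{t-1}(v)=\frac k{|A|-1}\big(\one_A-\one_{\{c\}}\big)-\frac k{|A|}\one_A=-\frac k{|A|-1}\,\Pi_A\one_{\{c\}}.
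\end{equation}
The conditional mean of $\one_{\{c\}}$ is $\one_{A\cap B}/|A\cap B|$, and $\Pi_A\one_{A\cap B}=\Pi_A\one_B=\frac{|B|}k\Pi_Af_{t-1}(w)$. This gives the formula, with
\[
\omega=\frac{|B|}{(|A|-1)\,|A\cap B|}\overset{\eqref{eq:good}}{\le}\frac{2k}{|A|(|A|-1)}\le\frac4{\epsilon^2\Delta}\le\frac K\Delta .
\]

(b) All entries of $f_{t-1}(w)$ lie in $[0,K/4]$, so $\|\Pi_Af_{t-1}(w)\|_\infty\le K/4$. Summing (a) over at most $\Delta$ steps gives $\|D_t(v)\|_\infty\le K^2/4$, whence $\|X_t(v)\|_\infty\le K/4+K^2/4\le K^2$. Next, $\|\Pi_A\one_{\{c\}}\|_1\le2/k$, so the vector \eqref{eq:step} has $\|\cdot\|_1$-norm at most $2/(\epsilon\Delta)\le K/(2\Delta)$. The increment of $X(v)$ is this vector minus its conditional mean, so its norm is at most $K/\Delta$.
\end{proof}

\subsection{Bad Events}

\begin{definition}[Well-behaved coloring]
The coloring is \emph{well-behaved} if $|\ip{X_s(u)}{X_t(v)}|\le\alpha$ for all distinct vertices $u,v$ and all times $s,t$.
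\end{definition}

\begin{lemma}\label{lem:well}
The coloring is well-behaved with probability at least $1-(nm)^2e^{-\Delta/C}$.
\end{lemma}

\begin{proof}
Fix $u\ne v$ and $s,t\in[m]$; time $0$ is trivial. Put $U_i=X_{\min(i,s)}(u)$ and $V_i=X_{\min(i,t)}(v)$. Telescoping $\ip{U_i}{V_i}$ gives
\[
\ip{X_s(u)}{X_t(v)}=\sum_{i=1}^m\underbrace{\big(\ip{U_i-U_{i-1}}{V_{i-1}}+\ip{U_{i-1}}{V_i-V_{i-1}}\big)}_{Y_i}+\sum_{i=1}^m\ip{U_i-U_{i-1}}{V_i-V_{i-1}}.
\]
A term of the last sum vanishes unless $e_i=uv$, which happens at most once. By Proposition~\ref{prop:step}(b) and \eqref{eq:large}, that sum has absolute value at most $2K^3/\Delta\le\alpha/2$.

Since $U$ and $V$ are martingales, $\E[Y_i\mid\state_{i-1}]=0$. Let $\xi_i$ indicate that $e_i$ contains $u$ or $v$. Then $\sum_i\xi_i\le2\Delta$, and $|Y_i|\le(2K^3/\Delta)\xi_i$ by Proposition~\ref{prop:step}(b). Lemma~\ref{lem:azuma} gives
\[
\Pr\Big[\Big|\sum_iY_i\Big|\ge\frac\alpha2\Big]\le2\exp\Big(-\frac{\alpha^2\Delta}{64K^6}\Big)\le2e^{-\Delta/C}.
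\]
Take a union bound over the $\binom n2m^2$ choices of vertices and times.
\end{proof}

\section{Main Lemma}\label{sec:main}

It remains to show that a well-behaved coloring has small drift. This part of the argument is deterministic.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\zeta=1/(K^3R)$. If the coloring is well-behaved, then $\|D_t(v)\|\le\zeta\rho_t(v)$ for all $t$ and $v$.
\end{lemma}

The proof uses one fact about nested projections.

\begin{lemma}\label{lem:nested}
Let $A_1\supseteq\dots\supseteq A_d$ be nonempty subsets of $\Gamma$, and write $\Pi_j=\Pi_{A_j}$. Let $y_1,\dots,y_d\in\mathbb{R}^\Gamma$ have partial sums $S_j=y_1+\dots+y_j$, with $S_0=0$. Then
\[
\Big\|\sum_j\Pi_jy_j\Big\|^2\le2\max_j\|S_j\|\cdot\sum_j\|y_j\|.
\]
\end{lemma}

\begin{proof}
For $h\le j$ we have $\ip{\Pi_hy_h}{\Pi_jy_j}=\ip{y_h}{\Pi_h\Pi_jy_j}=\ip{y_h}{\Pi_jy_j}$. Expanding the square therefore gives
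\[
\Big\|\sum_j\Pi_jy_j\Big\|^2=\sum_j\ip{2S_{j-1}+y_j}{\Pi_jy_j}=\sum_j\ip{S_{j-1}+S_j}{\Pi_jy_j}.
\]
Now use Cauchy--Schwarz and $\|\Pi_jy_j\|\le\|y_j\|$.
\end{proof}

\begin{proof}[Proof of Main Lemma]
We use induction on $t$, starting from $D_0(v)=0$. Let $i_1<\dots<i_d$ be the elements of $T_t(v)$, so $d\le\Delta$. Put $w_j=e_{i_j}-v$, and let $\Pi_j$ be the projection for the set $F_{i_j-1}(v)$. These sets are nested. By Proposition~\ref{prop:step}(a) and $\Pi_j\one=0$, there are $\omega_j\in[0,K/\Delta]$ such that
\begin{equation}\label{eq:split}
-D_t(v)=\sum_j\Pi_jy_j+\sum_j\omega_j\Pi_jD_{i_j-1}(w_j),\qquad\text{where } y_j=\omega_jX_{i_j-1}(w_j).
\end{equation}
By Proposition~\ref{prop:step}(b), $\|y_j\|\le K^3/\Delta$. The vertices $w_j$ are distinct and the coloring is well-behaved, so $|\ip{y_h}{y_j}|\le\alpha K^2/\Delta^2$ for $h\ne j$. Every partial sum of the $y_j$ thus satisfies
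\[
\|S_j\|^2\le\frac{K^6}\Delta+\alpha K^2\overset{\eqref{eq:large}}{\le}2\alpha K^2 .
\]
By Lemma~\ref{lem:nested}, the first sum in \eqref{eq:split} has norm at most
\[
\big(2\cdot K\sqrt{2\alpha}\cdot K^3\big)^{1/2}\le2K^2\alpha^{1/4}=\frac2{K^4R}\le\zeta .
\]
For the second sum we use the triangle inequality, the fact that projections do not increase norms, and the induction hypothesis. Altogether,
\[
\|D_t(v)\|\le\zeta+\frac K\Delta\sum_j\zeta\rho_{i_j-1}(w_j)=\zeta\rho_t(v).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:good}
If the coloring is well-behaved and the edge sequence is $R$-controlled, then every pair of vertices is good at every time. In particular, the game is never stopped.
\end{corollary}

\begin{proof}
The Main Lemma gives $\|D_t(v)\|\le K^{-3}$ for all $t$ and $v$. Since $f_t(u)$ and $f_t(v)$ have average $1$,
\begin{align*}
\ip{f_t(u)}{f_t(v)}-1&=\ip{f_t(u)-\one}{f_t(v)-\one}\\
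&=\ip{X_t(u)}{X_t(v)}+\ip{X_t(u)}{D_t(v)}+\ip{D_t(u)}{f_t(v)-\one}.
\end{align*}
For $u\ne v$, the right side has absolute value at most $\alpha+K^2\cdot K^{-3}+K^{-3}\cdot K/4<\frac12$.
\end{proof}

We now return to the original game.

\begin{theorem}\label{thm:general}
Suppose that every edge sequence Builder's strategy can produce is $R$-controlled. Then, with probability at least $1-(nm)^2e^{-\Delta/C}$, every pair of vertices is good at every time, and so $\A$ wins.
\end{theorem}

\begin{proof}
If $\Delta<C$ the bound is negative, so assume $\Delta\ge C$. Replacing a final segment of an edge sequence by null edges does not increase any $\rho_t(v)$. Hence the stopped game also produces only $R$-controlled sequences. By Lemma~\ref{lem:well} and Corollary~\ref{cor:good}, with the stated probability all its pairs are always good and it is never stopped. In that event it coincides with the original game.
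\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Proposition~\ref{prop:dense}, Theorem~\ref{thm:general} applies to every Builder with $R=(1+K)e^{K^2M}$. Then $C$ depends only on $\epsilon$ and $M$. The failure probability is at most $M^4\Delta^6e^{-\Delta/C}$, which is below $2^{-\Delta/(2C)}$ for large $\Delta$. Take $\gamma=1/(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take $b=\lceil22K\rceil$, $R=2^b$ and $N=12C$. Since $G$ is simple, $n>\Delta>N\log n\ge b$, and so $b\le m\le n^2$. Moreover $nb\le n^2\le e^{\Delta/(6C)}\le2^{\Delta/(4K)}$. By Proposition~\ref{prop:random}, all but at most a $2^{-\Delta/(4K)}$ fraction of the injections $\sigma$ give an $R$-controlled sequence. For each of these, Theorem~\ref{thm:general} bounds the failure probability by $n^6e^{-\Delta/C}\le e^{-\Delta/(2C)}$. Take $\gamma_1=1/(4K)$ and $\gamma_2=1/(2C)$.
\end{proof}

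As observed in \cite{DGS25}, following \cite{BBKTW94}, Theorem~\ref{thm:dense} also yields a deterministic online algorithm for dense graphs. The game is finite and has perfect information, and Builder has no strategy that always wins, so the coloring player has one.

\section{Further Work}\label{sec:further}

\subsection{The range of parameters}

The proof of Theorem~\ref{thm:random} gives $N=e^{O(1/\epsilon^2)}$ and a failure probability of at most $n^{-6}$ for each $R$-controlled order. No step assumes that $\epsilon$ is constant. When $\Delta=\omega(\log n)$ we may therefore take $\epsilon=O\big(1/\sqrt{\log(\Delta/\log n)}\big)$, which is the rate obtained in \cite[Section~7.1]{DGS25}.

In the dense case we have $C=e^{O(M/\epsilon^4)}$, where the corresponding constant in \cite{DGS25} is $e^{O(M^2/\epsilon^4)}$. For fixed $\epsilon$, their analysis reaches degrees of order $n/\sqrt{\log n}$, and ours goes slightly further.

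\begin{corollary}
Fix $\epsilon\in(0,1)$. If $\Delta\ge16K^2n/\log n$, then $\A$ wins against every adaptive Builder with probability $1-o(1)$ as $n\to\infty$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:dense} we may take $R=2Kn^{1/16}$, so that $C=O(\sqrt n)$. The failure probability in Theorem~\ref{thm:general} is then at most $(n\Delta)^4e^{-\Omega(\Delta/\sqrt n)}=o(1)$.
\end{proof}

\subsection{Sparse graphs in adversarial order}

Lemma~\ref{lem:well} and the Main Lemma hold for every adaptive Builder, and density or random order enters only through the bound on $\rho$. Our proof does not settle the conjecture of \cite{BMN92} for sparse graphs in an arbitrary fixed order, because $\rho$ can then be very large. Experiments in \cite{BSVW25} suggest that against an adaptive Builder, $\A$ needs at least $\frac e{e-1}\Delta$ colors in general. If so, a proof of the full conjecture must use the fact that the order is fixed in advance.

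\end{document}
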